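\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eno}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{Exact Distribution of the Susceptibility\\ in a Planar Vortex Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistics of the magnetic response of a randomly pinned planar flux array with periodic boundaries are obtained throughout the vortex glass phase. In a large sample the susceptibility has a limiting distribution, with finite moments, that depends only on $T/T_g$ and the aspect ratio. It is expressed through the solution of one Monge--Amp\`ere equation with independent random sources. Near $T_g$ the distribution is strongly skewed, and its variance at fixed flux is of second order in $T_g-T$. At low temperature the relative variance grows as $1/T$.
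\end{abstract}
\maketitle

A magnetic field parallel to a thin superconducting slab produces a single sheet of flux lines. Point impurities pin this 1+1 dimensional array collectively below a temperature $T_g$~\cite{mpaf}, and the resulting vortex glass is governed by the fixed line of Cardy and Ostlund~\cite{co}. Its averaged response cannot be told from that of a liquid. Hwa and Fisher~\cite{hf} therefore proposed to identify the glass by its ``fingerprint,'' the irregular dependence of the susceptibility $\chi$ on the applied field. They found a size-independent relative variance to first order in $\eps=2(1-T/T_g)$. Sample-specific responses have since been measured~\cite{bolle} and simulated~\cite{zlh}. Theory has supplied scaling forms for the cumulants of $\chi$ in dilute arrays~\cite{ek}, a functional renormalization-group result for its low temperature variance~\cite{chauve}, and, recently, exact free energy cumulants for two lines on a cylinder~\cite{dl}. However, to our knowledge the distribution of $\chi$ has not been determined anywhere in the glass phase. In this paper we obtain it for all $0<T<T_g$, in a periodic sample of any aspect ratio. We use no replicas and no expansion in $\eps$. The whole fingerprint turns out to be a definite function of a lattice of independent exponential variables, and all microscopic parameters enter through two numbers.

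We study directed lines of tension $\gamma$ that cannot cross~\cite{kardar}, in a Gaussian potential with $\overline{V({\bf r})V({\bf r}')}=\Delta\,\delta^2({\bf r}-{\bf r}')$. After $z$ is rescaled by $T/2\gamma$, the weight of one line obeys
\begin{equation}
\partial_z\psi=\partial_x^2\psi+U\psi,\qquad
\overline{U({\bf r})U({\bf r}')}=D\,\delta^2({\bf r}-{\bf r}'),
\label{heat}
\end{equation}
with $D=2\gamma\Delta/T^3$. The sample has period $W$ along $x$ and $L$ along $z$. A configuration carries two integers $n=(n_1,n_2)$: the number of lines, and the net number of times they wind around the $x$ direction. Let $Z_n$ be the partition function at given $n$. The two components of the applied field couple linearly to $n$, so that in suitable units
\begin{equation}
Z(h)=\sum_n Z_n\,e^{n\cdot h},\qquad
\chi_{ij}(h)=\frac{\partial^2\log Z}{\partial h_i\,\partial h_j}.
\label{Z}
\end{equation}
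We let $W,L\to\infty$ at fixed $L/W$, $D$ and line density $\rho$, with the lines along $z$ on average, and define
\begin{equation}
t=\Big(1+\frac{D}{2\pi^2\rho}\Big)^{-1/2},\qquad
Q=\begin{pmatrix}a&0\\0&1/a\end{pmatrix},\qquad
a=\frac{2\pi\rho L}{tW}.
\label{par}
\end{equation}
We will see that $t=T/T_g$, and that $a$ is the aspect ratio in coordinates that make the elasticity isotropic. Varying $\rho$ covers all of $0<t<1$. Statistics are collected as for a fingerprint: $h$ is uniform in a window of linear size $\eta W$, where $\eta\to0$ sufficiently slowly. The window then holds many flux states, while $t$ and $Q$ are constant across it.

Our result is as follows. Attach independent exponential variables $\xi_n$ of mean one to the points of the square lattice. The equation
\begin{equation}
\det\nabla^2\Sigma(s)=\pi^2+\pi^2(t^{-2}-1)\sum_n\xi_n\,\delta^2(s-n),\qquad
\overline{\nabla^2\Sigma}=\frac{\pi}{t}\,Q
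\label{MA}
\end{equation}
has one convex solution with statistically homogeneous curvature, up to an affine function. Inserting it into Eqs.~(\ref{zeros})--(\ref{four}) below gives a random function $Z(h)$. The susceptibility of a large sample has the same distribution as that of this $Z(h)$, and the distribution has finite moments of all orders.

We begin with exact relations in a finite sample. Let ${\cal M}(w)$ be the transfer operator of \eno{heat} over the length $L$, with a factor $w$ for each winding. Non-crossing lines are free fermions. A total winding $n_2$ permutes their ends cyclically, with sign $(-1)^{(n_1-1)n_2}$. Hence
\begin{equation}
P(u,w)\equiv\det[1-u{\cal M}(w)]=\sum_n(-1)^{n_1+n_2+n_1n_2}Z_n\,u^{n_1}w^{n_2}.
\label{P}
\end{equation}
Let $R(h)$ be the average of $\log|P|$ over the phases of $u$ and $w$ at $|u|=e^{h_1}$, $|w|=e^{h_2}$. Let $\Sigma(s)=\max_h[s\cdot h-R(h)]$ be its Legendre transform.

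On a lattice the lines form a planar dimer model, for which the following holds for {\it arbitrary} positive weights~\cite{kos,ko}. The function $R$ is convex. For each allowed $n$ it is affine, with slope $n$, on a convex region of the $h$ plane. We call this region a plateau and denote its area by $A_n$. Off the plateaus $\det\nabla^2R=\pi^{-2}$, so that for $s_1>0$
\begin{equation}
\det\nabla^2\Sigma=\pi^2+\sum_nA_n\,\delta^2(s-n).
\label{MA0}
\end{equation}
Here the integral of the determinant over a set means the area swept out by the slopes of $\Sigma$ on that set. Finally, the zeros of $P$ are the points
\begin{equation}
u=e^{\partial_1\Sigma(s)+i\pi s_2},\qquad w=e^{\partial_2\Sigma(s)-i\pi s_1},
\label{zeros}
\end{equation}
with $s$ off the lattice, their complex conjugates, and their limits on the plateau boundaries. These statements do not involve the lattice spacing, and we carry them over to the continuum.

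The function $R$ is not the physical free energy. It differs from $\log Z$ by an amount of order one, which is also the size of the fingerprint. But $Z$ can be recovered exactly. Put $\ell(v)=\log|1-v|-\max(0,\log|v|)$. By Jensen's formula, the logarithm of the modulus of a polynomial at $u$ equals its average over the phase of $u$, plus the sum of $\ell(u/u_j)$ over its zeros. Applying this first in $u$ and then in $w$ gives
\begin{equation}
\log|P(u,w)|=R(h)+\sum_j\ell\Big(\frac{u}{u_j(w)}\Big)
+\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_k\ell\Big(\frac{w}{w_k(e^{h_1+i\theta})}\Big),
\label{prod}
\end{equation}
where $u_j(w)$ and $w_k(u)$ are read off from \eno{zeros}. An analytic function is fixed by its modulus up to a constant phase. Checking the four parities of $n$ in \eno{P} gives
\begin{equation}
Z(h)=\tfrac12\,[P_{-+}+P_{+-}+P_{--}-P_{++}],\qquad P_{\pm\pm}=P(\pm e^{h_1},\pm e^{h_2}),
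\label{four}
\end{equation}
and $Z>0$ fixes the phase. Thus $\Sigma$ determines $\chi(h)$. Adding an affine function to $\Sigma$, or moving the origin of the lattice, at most translates the fingerprint.

This reconstruction is {\it local} in the field. By \eno{zeros}, the number of zeros $u_j(w)$ with $|u_j|<e^{h_1}$ takes at most two consecutive values as the phase of $w$ varies. Its average is $\partial_1R$. The same holds with $u$ and $w$ exchanged. The number of zeros in \eno{prod} whose log-modulus lies within $m$ of $h$ is therefore at most
\begin{equation}
\nu_m(h)=4+\sum_{i=1,2}[\partial_iR(h+me_i)-\partial_iR(h-me_i)],
\end{equation}
with $e_i$ the unit vectors. A zero at distance $m\ge1$ contributes $O(e^{-m})$, and $\ell\le\log2$ always. Since also $|P|\le Z\le2\max|P_{\pm\pm}|$, we have
\begin{equation}
0\le\log Z(h)-R(h)\le C\sum_{m\ge1}e^{-m}\nu_m(h).
\label{sand}
\end{equation}
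Here and below $C$ denotes constants independent of the sample and its size.

Next we need the statistics of the areas. The $x$-average of $U$ multiplies ${\cal M}$ by a number and only shifts $h_1$, so we drop it. The remaining $U$ form the phase space of the Kadomtsev--Petviashvili equation, with symplectic form $\omega\propto\int\delta U\wedge\partial_x^{-1}\delta U$. Two facts about this space are known~\cite{krichever}. First, $U$ is specified by the zeros of $P$ together with one point $h^{(n)}$ on the boundary of each plateau. Second, on the dense set of potentials with finitely many plateaus, $\omega\propto\sum_n\delta h_1^{(n)}\wedge\delta h_2^{(n)}$. The action $\oint h_1dh_2$ of the $n$th degree of freedom is thus the area $A_n$. The areas range freely over $A_n\ge0$~\cite{ko}. Because $\omega$ has constant coefficients, its Liouville measure is the flat measure ${\cal D}U$, which consequently becomes $\prod_ndA_n\,d\vartheta_n$ in action-angle variables~\cite{note1}.

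The Gaussian weight is also simple in these variables. The quantity $\int U^2$ generates translations along $x$, which leave $P$ unchanged and have period $W$. Its frequencies $\partial(\int U^2)/\partial A_n$ are therefore quantized, and by continuity they are constant. So $\int U^2$ is linear in the areas, and the coefficients can be found at weak disorder.

For $U=0$ the modes are $e^{kx+Ez}$ with $E=k^2$, $u=e^{-EL}$ and $w=e^{-kW}$. The two modes $k=-p\pm iq$ are degenerate when $q=\pi n_1/W$ and $2pqL=\pi n_2$. The Fourier coefficient $U_n$ at wave vector $2\pi(n_1/W,-n_2/L)$ mixes them, and opens the ellipse
\begin{equation}
(\delta E-2p\,\delta p)^2+4q^2\,\delta p^2=|U_n|^2 .
\end{equation}
With $h=(-EL,pW)$, its area is $A_n=LW^2|U_n|^2/2n_1$. Parseval's relation then gives $\int U^2=(4/W)\sum_nn_1A_n$, and
\begin{equation}
{\cal D}U\,e^{-\int U^2/2D}\ \propto\ \prod_ndA_n\,d\vartheta_n\,e^{-2n_1A_n/DW}.
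\label{law}
\end{equation}
The areas are independent and exponential. At $n_1=\rho W$ their mean is $D/2\rho=\pi^2(t^{-2}-1)$. This is the source term in \eno{MA}.

The mean curvature in \eno{MA} follows from the bulk limit. By \eno{sand}, $R$ and $\log Z$ differ by $O(W)$. Hence $\Sigma\simeq WL\,f(s_1/W,s_2/L)$, where $f$ is the self-averaging free energy density. Statistical tilt symmetry requires $f(\rho,j)=f_0(\rho)+j^2/4\rho$. The determinant in \eno{MA0} is continuous under convergence of convex functions~\cite{figalli}, so
\begin{equation}
f_0''/2\rho=\pi^2+D/2\rho .
\end{equation}
Up to affine terms $f_0=\pi^2\rho^3/3+D\rho^2/2$. This is the replica Bethe ansatz result~\cite{kardar,ek}, which checks \eno{law} at all disorder strengths. At $j=0$ it gives $\nabla^2\Sigma\simeq\pi Q/t$. In the elastic theory $\frac{\kappa}{2}\int(\nabla\phi)^2$ of Ref.~\cite{hf}, winding $\phi$ by $2\pi n$ costs $2\pi^2\kappa\,n\cdot Qn$. Comparing the two gives $t=T/4\pi\kappa=T/T_g$.

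We can now pass to the limit on the scale of single flux quanta. Call a convex solution of the first equation in (\ref{MA}) {\it admissible} if it has two properties. Its curvature, jointly with the $\xi_n$, is statistically invariant under lattice translations. Its mean curvature is at most $\pi Q/t$, as a matrix.

Convex functions with locally bounded integrated curvature are compact modulo affine functions. View a finite sample from a random lattice point in the window. By the preceding paragraph and the law of large numbers, such views have limits, and every limit is admissible. Admissible solutions also arise as limits of periodic ones~\cite{periodic}, in which a $K\times K$ block of the $\xi_n$, normalized to mean one, is repeated. It remains to show that there is only one admissible solution.

By the ergodic theorem, an admissible $\Sigma$ has a spatially averaged curvature $\pi Q'/t$. As $b\to\infty$, $\Sigma(bs)/b^2$ tends to $\pi s\cdot Q's/2t$, modulo affine terms. Continuity of the determinant gives $\det Q'=1$. Then $\tr Q^{-1}Q'\ge2$, with equality only if $Q'=Q$. The mean of this trace is at most $2$, so $Q'=Q$.

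Now draw two admissible solutions independently for the same $\xi_n$, and let $\Sigma_+$ be their average. It too has averaged curvature $\pi Q/t$. So $\det\nabla^2\Sigma_+$ has the same spatial average as the source in \eno{MA}. But it is nowhere smaller than the source. At lattice points this is the Brunn--Minkowski inequality for the mean of two plateaus, and elsewhere it is the concavity of $\sqrt{\det}$. A non-negative homogeneous measure with zero average vanishes, so equality holds everywhere. Off the lattice both solutions are smooth~\cite{note2}. For two positive matrices of equal determinant, equality in the concavity bound forces them to coincide. The two solutions therefore differ by an affine function.

Hence $\Sigma$ converges, and with it $R$ and the zeros (\ref{zeros}). The field average of $\nu_m$ is $O(m)$, so distant zeros are uniformly negligible in \eno{prod}. It follows that $\log|P|$ converges locally in the mean and is locally bounded above. Being analytic, $P$ then converges together with its derivatives, and so does $\chi$.

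The $h$ plane is tiled by the images under $\nabla\Sigma$ of the unit cells of the lattice. The image ${\cal C}_0$ of the cell $[0,1)^2$ has area $\pi^2+A_0$, with mean $\pi^2/t^2$. For any bounded continuous $G$, the field average in one large sample therefore tends in probability to
\begin{equation}
\overline{G(\chi)}=\frac{t^2}{\pi^2}\;\overline{\int_{{\cal C}_0}d^2h\;G(\chi(h))}\,,
\label{dist}
\end{equation}
where the right side is averaged over the $\xi_n$. It depends only on $t$ and $Q$.

To see that the moments of (\ref{dist}) are finite, choose coordinates with $Q=1$ and scale $\Sigma$ by $t/\pi$. Then $\nabla\Sigma$ is the least-squares transport of the density $\mu=t^2+(1-t^2)\sum_n\xi_n\delta^2(s-n)$ onto a uniform one. Let ${\cal E}(b)$ be the least quadratic cost per unit area of making $\mu$ uniform in the disk of radius $b$.

We apply a theorem of Goldman, Huesmann and Otto~\cite{gho} to the periodic solutions. Suppose that ${\cal E}(b)\le r^{3/2}b^{1/2}$ for dyadic $b$ between $r$ and $K$, and that the mean square displacement on the scale $K$ obeys the same bound. The theorem states that, for $Cr\le b\le K/C$, the displacement in the disk of radius $b$ is within $Cb\,(r/b)^{3/8}$ of a constant vector. It also states that the smoothed displacement agrees with that of the linearized equation to within $Cr^{3/2}b^{-1/2}$.

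The $l$th moment of ${\cal E}(b)$ is $O(\log^lb)$~\cite{note3}. By Markov's inequality, the smallest $r\ge1$ satisfying the hypothesis has all moments finite, uniformly in $K$. Put $h=0$ inside the plateau at the origin. The first conclusion of the theorem gives $|\nabla R(h)|\le C(r+|h|)$, and places ${\cal C}_0$ within $|h|\le Cr$. For $h$ in ${\cal C}_0$, \eno{sand} now yields $\avg{e^{\pm n_i}}=Z(h\pm e_i)/Z(h)\le e^{Cr}$. Jensen's inequality gives $\chi_{ii}\le Cr^2$, so all moments are finite. Since $\nabla\log Z-\nabla R$ is homogeneous with finite mean, $\overline\chi=(t/\pi)Q^{-1}$, as tilt symmetry demands.

We turn to consequences, using the scalar $X=(\pi/2t)\tr Q\chi$, whose mean is one. The first holds at every temperature. In the scaled coordinates write $\Sigma=|s|^2/2+\varphi$. By the second conclusion of the theorem, at long wavelengths $\nabla^2\varphi=\mu-1$, which is white noise of strength $(1-t^2)^2$. To the same accuracy $R=|h|^2/2-\varphi$. The homogeneous difference $\log Z-R$ contributes to a smoothed curvature only at higher order. So the average $X_{\cal N}$ of $X$ over ${\cal N}\gg1$ flux states has variance
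\begin{equation}
\overline{(\Delta X_{\cal N})^2}=\frac{(1-T^2/T_g^2)^2}{4{\cal N}} .
\label{sum}
\end{equation}
The fingerprint is thus genuinely random at every $T<T_g$.

This provides a second check of \eno{law}. Each component of $\nabla\varphi$ accumulates a variance $(1-t^2)^2\log W/4\pi$. In the elastic theory the same quantity is $\sigma(W)/(2\pi\kappa)^2$, where $\sigma$ is the variance of the random tilt. The mean square displacement $\int d\log r\,\sigma(r)/\pi\kappa^2$ then has a $\log^2r$ amplitude $\frac12(1-t^2)^2=2\tau^2-2\tau^3+O(\tau^4)$, with $\tau=1-t$. Both terms agree with the two-loop calculation~\cite{rlw}.

Near $T_g$ the whole distribution can be written out. At $t=1$ we have $\Sigma=\pi s\cdot Qs/2$ and $Z_n=e^{-\pi n\cdot Qn/2}$~\cite{bdt}. Let $\hat p_n$ be the signed coefficients of \eno{P} in this case. Poisson summation over $n_2$ gives
\begin{equation}
p(y)\equiv\sum_n\hat p_n\,e^{2\pi in\cdot y}
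=\sqrt{2a}\;e^{-2\pi ay_2^2}\,\big|\theta_1(y_1+iay_2\,|\,ia)\big|^2 ,
\label{p}
\end{equation}
where $\theta_1$ is the odd Jacobi function with zeros on ${\mathbb Z}+ia{\mathbb Z}$. For small $y$, $p\simeq2\pi^2c\;y\cdot Q^{-1}y$, which defines $c$.

Now perturb the $Z_n$. Near $h=0$,
\begin{equation}
P_{++}\simeq\sum_n\hat p_n\,\delta\log Z_n-\frac{c}{2}\,h\cdot Q^{-1}h .
\end{equation}
The plateau is the ellipse bounded by $P_{++}=0$. Translating to any other lattice point gives
\begin{equation}
A_m=\frac{2\pi}{c}\sum_n\hat p_{n-m}\,\delta\log Z_n .
\label{lin}
\end{equation}
This convolution has the symbol $2\pi p(y)/c$, and it is to be inverted with $A_m=\pi^2\eps\,\xi_m$.

Even a clean sample has a periodic modulation of $\chi$, because flux is quantized. We remove it by comparing states with the same fractional part of $\avg n$. Let $\avg{\ }_0$ be the clean thermal average at that flux. Let $Y_{ij}(n)$ be $n_in_j$ minus its least-squares affine approximation in this average. At fixed $\avg n$ we have $\delta\chi_{ij}=\avg{Y_{ij}\,\delta\log Z_n}_0$, and so, to first order in $\eps$,
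\begin{equation}
\Delta\chi_{ij}=\eps\sum_m(\xi_m-1)\,k_{ij}(m),\qquad
k_{ij}(m)=\frac{\pi c}{2}\int_{[0,1]^2}\!d^2y\;
\frac{\avg{Y_{ij}\,e^{2\pi i(n-m)\cdot y}}_0}{p(y)} .
\label{near}
\end{equation}
The numerator vanishes quadratically at $y=0$, so the integrand is bounded. The $l$th cumulant is $(l-1)!\,\eps^l\sum_mk_{ij}(m)^l$. For a square sample at integer flux, $c=0.5814$, and the integrals give approximately
\begin{equation}
\Delta X=-\eps\Big[0.46\,(\xi_0-1)+0.04\sum_{|m|=1}(\xi_m-1)+\dots\Big],\qquad
\overline{(\Delta X)^2}=0.22\,\eps^2 .
\label{num}
\end{equation}
The skewness is about $-1.9$. However close one is to $T_g$, the distribution is nearly a reflected exponential, with its tail toward small $\chi$.

The variance in \eno{num} is of order $\eps^2$, whereas Ref.~\cite{hf} quotes $8\pi\eps/5$ for a periodic square. The term of order $\eps$ requires the pinning potential $\cos(\phi-\beta)$ to have a nonzero thermal average in the unperturbed system. This is so if boundaries hold the array in place. On a torus the array can slide as a whole, and the average vanishes.

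The next order in that same elastic theory gives a third check. It yields $\delta\log Z_n\propto\sum_m|v_m|^2{\cal G}_{n-m}$. Here the $v_m$ are the Gaussian Fourier amplitudes of the random phase potential, and ${\cal G}_n$ is the Fourier transform of $\avg{e^{i\phi(y)-i\phi(0)}}$. On a torus at $T_g$ this correlator is proportional to $1/p(y)$, and the $|v_m|^2$ are independent exponentials. Up to normalization, this is the solution of \eno{lin}.

At low temperature the constant term in \eno{MA} becomes negligible. The plateaus then tile the plane with convex polygons of independent exponential areas. Across an edge where $n$ jumps by $e$, two states compete with probabilities $\pi_+$ and $\pi_-$, and $\chi_{ij}=e_ie_j\pi_+\pi_-$. Let $\lambda_e|e|$ be the length of such edges per unit area. The linear size of the polygons grows as $1/t$, so $\lambda_e\propto t$. Integrating across the edges gives, to leading order,
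\begin{equation}
\overline{\chi_{11}^{\,l}}=\frac{[(l-1)!]^2}{(2l-1)!}\sum_e\lambda_e\,e_1^{2l},
\qquad \overline{\chi_{11}^{\,l}}\Big/\overline{\chi}_{11}^{\,l}\propto(T_g/T)^{l-1}.
\label{low}
\end{equation}
The power is the one expected from droplet arguments~\cite{chauve}, and the amplitudes are now fixed by the tiling.

The divergence can also be bounded from below at any $t$. An integer variable whose mean has fractional part $x$ has variance at least $x(1-x)$. Since $\chi_{11}\,dh_1=d\avg{n_1}$, it follows that $\overline{\chi_{11}^2}\ge\overline\chi_{11}/6$. Equivalently, $\overline{\chi_{11}^2}/\overline\chi_{11}^{\,2}\ge\pi aT_g/6T$.

A test of these predictions needs no adjustable parameter. With $\chi$ measured as the thermal covariance of the flux in quanta, its mean gives $t=\pi(\det\overline\chi)^{1/2}$ and $a=(\overline\chi_{22}/\overline\chi_{11})^{1/2}$. The histogram of $\chi$ from a single equilibrated sample must then agree with \eno{dist}. Dimer models with random weights on a torus are the natural setting, since $Z(h)$ is a sum of four determinants there.

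We end with the limits of the derivation. Three steps are made at the level usual in statistical mechanics and are not mathematical proofs. They are the continuum limit of the dimer identities, the functional change of variables in \eno{law}, and the existence of a self-averaging free energy density. Given these, \eno{dist} and the finiteness of its moments follow from the arguments above and the theorems quoted. Equations~(\ref{sum}), (\ref{near}) and (\ref{low}) are leading terms of expansions. Independence of microscopic parameters has been shown for non-crossing lines. For other interactions it rests on the universality of the fixed line, which the comparisons with the elastic theory support. We have no closed form for the variance at intermediate $t$, and samples with edges will have a different distribution.

To summarize, we have found the distribution of the susceptibility of a periodic planar flux array at every temperature in the glass phase. It is determined by $T/T_g$ and the aspect ratio through \eno{MA}. It changes from a narrow, one-sided form near the transition to a broad one, dominated by rare flux jumps, at low temperature.

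\begin{thebibliography}{99}
\bibitem{ko} R. Kenyon and A. Okounkov, Duke Math. J. {\bf 131}, 499 (2006), where the hole areas are shown to be global coordinates on Harnack curves with given boundary; Acta Math. {\bf 199}, 263 (2007), for the parametrization of the zeros by the slope.
\bibitem{note2} In two dimensions a positive lower bound on the determinant implies strict convexity, and a strictly convex solution is smooth where the source is smooth and positive~\cite{figalli}.
\end{thebibliography}

\end{document}
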